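\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\allowdisplaybreaks

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cC}{\mathcal C}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\logl}{L\textnormal{log} L}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\dist}{dist}

\title[A formula for the optimal domain]
{A formula and an extremal set for the optimal domain of the finite Hilbert transform}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 44A15, 46E30; Secondary 42A50, 47B34.}
\keywords{Finite Hilbert transform, optimal domain, rearrangement invariant space.}

\begin{document}

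\begin{abstract}
Curbera, Okada and Ricker proved that $\logl$ is the largest function lattice which the finite Hilbert transform $T$ maps into $L^1$. We identify the corresponding optimal domain $[T,X]$ for every rearrangement invariant space $X$, with no assumption on Boyd indices, convexity or completeness. To each $f\in L^1$ we attach an explicit function $\Gamma(f)$ and a single Borel set $A$, both independent of $X$, such that the conditions $f\in[T,X]$, $\Gamma(f)\in X$ and $T(|f|\chi_A)\in X$ are equivalent. The formula for $\Gamma(f)$ involves cancellation. It cannot be replaced by a condition on rearrangements and maximal functions, because $[T,X]$ need not be invariant under $C^1$ changes of variable.
\end{abstract}

\maketitle

\section{Introduction}\label{S1}

For $f$ integrable over $I_0:=(-1,1)$, the finite Hilbert transform is defined almost everywhere by
$$
T(f)(x):=\frac1\pi\,\mathrm{p.v.}\int_{-1}^1\frac{f(y)}{y-x}\,dy .
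$$
It is the operator of the airfoil equation; see the survey \cite{survey}. Given a linear space $X$ of measurable functions on $I_0$, the largest ideal of $L^1$ which $T$ maps into $X$ is the \textit{optimal domain}
$$
[T,X]:=\big\{f\in L^1: T(h)\in X\text{ whenever }|h|\le|f|\big\}.
$$

Curbera, Okada and Ricker showed that $[T,X]=X$ if $X$ is a rearrangement invariant (r.i.) Banach function space with non-trivial Boyd indices, \cite{ampa}, \cite{mh}. They then treated an endpoint, proving via a theorem of Stein \cite{stein} that $[T,L^1]=\logl$, \cite[Theorem 5.6]{cor}. For the Hilbert transform on $\R$, the best domains and ranges \textit{among r.i.\ spaces} are known in terms of the Calder\'on operator, \cite{emmp}, \cite{stz}. Those results rest on the freedom to rearrange $f$, which is not available for $[T,X]$.

In this paper $[T,X]$ is determined for every r.i.\ space $X$. Let $M$ be the Hardy--Littlewood maximal operator and let $\sgn0:=1$. For $0\ne f\in L^1$ the sets
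$$
G_m:=\{x\in I_0:2^m<M(f)(x)\le2^{m+1}\},\quad m\in\Z,
$$
partition $I_0$ up to a null set. Define $\Gamma(0):=0$ and
\begin{equation}\label{gamma}
\Gamma(f):=2^m\big(1+|T(\chi_{G_m})|\big)
+\big|T\big(|f|\sgn T(\chi_{G_m})\big)\big|\quad\text{on }G_m .
\end{equation}
The main result (Theorems \ref{main} and \ref{domain}) provides an absolute constant $C$ and, for each $f\in L^1$, a Borel set $A$ such that
$$
(T(h))^*(Ct)\le C(\Gamma(f))^*(t),\qquad
(\Gamma(f))^*(Ct)\le C(T(|f|\chi_A))^*(t)
$$
for all $|h|\le|f|$ and all $t>0$. Consequently, for every r.i.\ space $X$,
$$
f\in[T,X]\iff\Gamma(f)\in X\iff T(|f|\chi_A)\in X .
$$
The identifications in \cite{ampa}, \cite{mh}, \cite{cor} are special cases; see Remark \ref{old}.

Section \ref{S2} collects notation and some classical estimates. Section \ref{S3} contains the main new tool, a comparison principle. For a weight $\mu$, the choice $h=-|f|\sgn T(\mu)$ maximizes the mean $\int T(h)\mu$ among real $h$ with $|h|\le|f|$ (say, for bounded $f$). We show that it also maximizes $T(h)$ \textit{pointwise}, up to an error which is exponentially integrable for $\mu$. In Section \ref{S4} this principle gives the largest possible distribution function of $T(h)$. A localization argument then yields one set $A$ which is extremal, up to constants, at all levels simultaneously. Unlike $\Gamma(f)$, the set $A$ is obtained by a selection procedure.

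Section \ref{S5} deals with $[T,X]$. One would like a description of this space which is free of cancellation, in terms of $f^*$ and maximal functions. Theorem \ref{counter} shows that there is none: for a suitable r.i.\ Banach function space $X$, a $C^1$ change of variable moves a function out of $[T,X]$ without altering its distribution. The construction borrows from Lacey, Sawyer and Uriarte-Tuero \cite{lsu} the idea of placing masses at the zeros of the Hilbert transform of the Cantor measure. Its technical part is deferred to Section \ref{S6}.

\section{Preliminaries}\label{S2}

We write $|E|$ for Lebesgue measure, $L^0$ for the measurable functions on $I_0$, and $L^p:=L^p(I_0)$. The letters $c,C$ denote positive absolute constants which may change at each occurrence. For an interval $Q$, the concentric interval of length $r|Q|$ is $rQ$.

Functions on $I_0$ are extended by zero. For $h\in L^1(\R)$ we keep the symbol $T(h)$ for the principal value integral over $\R$, and $M(h)(x)$ is the supremum of the averages of $|h|$ over the open intervals containing $x$. Level sets are subsets of $I_0$ unless ``$x\in\R$'' is written. Likewise, the decreasing rearrangement $u^*$ and $u^{**}(t):=\frac1t\int_0^tu^*$ refer to the restriction of $u$ to $I_0$.

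An \textit{r.i.\ space} is any linear space $X\subseteq L^0$ such that $v\in X$ and $u^*\le v^*$ imply $u\in X$. It is \textit{quasi-normed} if it carries a quasi-norm with $\|u\|_X\le\|v\|_X$ for all such $u,v$. This includes the r.i.\ Banach function spaces (B.f.s.) of \cite{bs}.

We use the weak type inequalities
\begin{equation}\label{weak}
\begin{split}
|\{x\in\R:|T(h)|>\lambda\}|&\le C\|h\|_1/\lambda,\\
|\{x\in\R:M(h)>\lambda\}|&\le 2\|h\|_1/\lambda .
\end{split}
\end{equation}
By the first one, $T$ takes series converging in $L^1(\R)$ to series converging in measure. Calder\'on's inequality, \cite[Theorem III.4.8]{bs}, gives, for $E\subseteq\R$ and $|h|\le a\chi_E$,
\begin{equation}\label{exp}
|\{x\in\R:|T(h)|>\lambda\}|\le C|E|e^{-c\lambda/a},\quad\lambda\ge a.
\end{equation}
For $h\in L^1$ we have $M(h)\ge\|h\|_1/2$ on $I_0$, and
\begin{equation}\label{rev}
\int_{\{|h|>\lambda\}}|h|\le\int_{\{M(h)>\lambda\}}|h|\le\lambda|\{M(h)>\lambda\}|
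\quad\text{if }\|h\|_1\le2\lambda.
\end{equation}
Indeed, either $\{M(h)>\lambda\}=I_0$, or each of its components has an endpoint where $M(h)\le\lambda$.

For real $h\in L^1$ the Cauchy integral
$$
\cC(h)(z):=\frac1\pi\int_{-1}^1\frac{h(y)}{y-z}\,dy,\quad\operatorname{Im}z>0,
$$
has boundary values $T(h)+ih$ a.e. Its imaginary part is the Poisson integral of $h$, and $\pi y\,\cC(h)(iy)\to i\int h$ as $y\to\infty$. Recall that an analytic self-map of the upper half-plane has non-zero boundary values a.e. Recall also that a harmonic function $u\ge0$ on the half-plane satisfies
\begin{equation}\label{herg}
\int_\R u(x)\,dx\le\lim_{y\to\infty}\pi y\,u(iy),
\end{equation}
with equality if $u$ is bounded; see \cite[Chapters I, II]{garnett}.

The next three lemmas are essentially known; we include short proofs. The first is Laeng's refinement \cite{laeng} of a formula of Stein and Weiss.

\begin{lemma}\label{laeng}
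For every Borel set $E\subseteq I_0$ and $s\ge0$,
$$
|\{x\in E:|T(\chi_E)|>s\}|=\frac{2|E|}{1+e^{\pi s}}.
$$
\end{lemma}

\begin{proof}
Let $|E|>0$ and $s\in\R$. The function $F:=e^{\pi\cC(\chi_E)}+e^{\pi s}$ maps the upper half-plane into itself. Its boundary values are real, and are negative precisely on $\{x\in E:T(\chi_E)>s\}$. By \eqref{herg} for $u=\frac1\pi\arg F$, this set has measure $|E|/(1+e^{\pi s})$. Use this for $s$ and $-s$.
\end{proof}

The second is a distributional form of the theorem of M.~Riesz on non-negative functions; compare \cite{stein}. From now on $C_0:=128$.

\begin{lemma}\label{pos}
If $0\le h\in L^1$ and $\lambda>0$, then
$$
|\{M(h)>C_0\lambda\}|\le4|\{|T(h)|>\lambda\}|+4|\{h>\lambda\}|.
$$
\end{lemma}

\begin{proof}
The harmonic function $u:=\operatorname{Re}\big(2\lambda/(2\lambda-i\cC(h))\big)$ has values in $[0,1]$, and $u\ge1/2$ a.e.\ on $Z:=\{|T(h)|\le\lambda,\ h\le\lambda\}$. Let $I\subseteq I_0$ be an interval with centre $x_I$ and $\int_Ih>C_0\lambda|I|$. The Poisson kernel for $z:=x_I+i|I|$ is at least $1/(4|I|)$ on $I$. Hence
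$$
\frac{|Z\cap I|}{8|I|}\le u(z)\le\frac{2\lambda}{\operatorname{Im}\cC(h)(z)}<\frac1{16}.
$$
So $\{M(h)>C_0\lambda\}\subseteq\{M(\chi_{I_0\setminus Z})>1/2\}$, and \eqref{weak} applies.
\end{proof}

The third is a version of an estimate of Hunt \cite{hunt}.

\begin{lemma}\label{hunt}
Let $h\in L^1$ vanish off $E\subseteq I_0$ and satisfy $\|h\|_1\le a|E|$. Then
$$
|\{x\in E:M(h)\le a,\ |T(h)|>\lambda\}|\le C|E|e^{-c\lambda/a},\quad\lambda>0.
$$
\end{lemma}

\begin{proof}
We may assume that $\lambda\ge4a$. The open set $\Omega:=\{x\in\R:M(h)>a\}$ has measure at most $2|E|$. Let $g$ equal $h$ off $\Omega$, and equal the mean of $h$ over $J$ on each component $J$ of $\Omega$. Since $M(h)\le a$ at the endpoints of $J$, we have $|g|\le a\chi_{E\cup\Omega}$. For the same reason, the primitive of $(h-g)\chi_J$ which vanishes off $J$ is bounded in modulus by $2a\delta$, where $\delta:=\dist(\cdot,\R\setminus\Omega)$. Integration by parts gives, for $x\notin\overline J$,
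$$
|T((h-g)\chi_J)(x)|\le\frac{2a}\pi\int_J\frac{\delta(y)}{(y-x)^2}\,dy=2aT(\delta'\chi_J)(x).
$$
Summing over $J$ yields $|T(h)|\le|T(g)|+2aT(\delta')$ a.e.\ off $\Omega$. As $|\delta'|\le\chi_\Omega$, the result follows from \eqref{exp}.
\end{proof}

\section{A comparison principle}\label{S3}

Exponentiating the Cauchy integral of a bounded function is the classical device behind the theorems of Zygmund and of Helson and Szeg\H{o}; see \cite[Chapters III, IV]{garnett}. We combine it with a sign condition. The point is that the weight below is arbitrary.

\begin{theorem}\label{comp}
Let $\mu,v\in L^\infty$ be real, with $\mu\ge0$, $|v|\le1$ and $vT(\mu)\ge0$ a.e. Then
$$
\int_{-1}^1e^{T(v)}\mu\le2\int_{-1}^1\mu .
$$
\end{theorem}

\begin{proof}
Assume that $\mu\neq0$ and put $F:=\cC(\mu)e^{\cC(v)}$. An argument of $F$ is the bounded harmonic function $\arg\cC(\mu)+\operatorname{Im}\cC(v)$, with boundary values $\arg(T(\mu)+i\mu)+v$. The first summand lies in $[0,\pi]$. It lies in $[0,\pi/2]$ where $v>0$, and in $[\pi/2,\pi]$ where $v<0$. So the sum lies in $[0,\pi]$ a.e.\ on $\R$, and hence $\operatorname{Im}F\ge0$ in the half-plane. On the boundary,
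$$
\operatorname{Im}F=e^{T(v)}\big(\mu\cos v+T(\mu)\sin v\big)\ge\tfrac12e^{T(v)}\mu .
$$
Since $\pi y\operatorname{Im}F(iy)\to\int\mu$, it remains to apply \eqref{herg}.
\end{proof}

In the rest of this section and the next, we fix $0\le f\in L^1$ with $f\ne0$, unless stated otherwise. Put $O_m:=\{M(f)>2^m\}$, so that $G_m=O_m\setminus O_{m+1}$.

\begin{proposition}\label{level}
Let $m\in\Z$, let $\chi_{G_m}\le\mu\in L^\infty$ and put $\theta:=\sgn T(\mu)$. For every real $h$ with $|h|\le f$ and every $\lambda>0$,
$$
|\{x\in G_m:|T(h)|>|T(\theta f)|+\lambda\}|\le Ce^{-c\lambda/2^m}\big(|O_m|+\|\mu\|_1\big).
$$
\end{proposition}

\begin{proof}
Assume that $G_m\ne\emptyset$. At a.e.\ point of the set in question, $T(v)>\lambda$ for one of the two functions $v=\theta f\pm h$. Both satisfy $|v|\le2f$ and $\theta v\ge0$. Fix one of them and write $v=v_1+v_2$ with $v_1:=v\chi_{O_m}$.

We have $|v_2|\le2^{m+1}$ and $v_2T(\mu)\ge0$. Theorem \ref{comp}, applied to $v_2/2^{m+1}$, gives
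$$
|\{x\in G_m:T(v_2)>\lambda/2\}|\le2e^{-\lambda/2^{m+2}}\|\mu\|_1 .
$$
Next, $\int_{O_m}f\le2^{m+1}|O_m|$. This follows from \eqref{rev} if $O_m\ne I_0$, and from $G_m\ne\emptyset$ if $O_m=I_0$. So $\|v_1\|_1\le2^{m+2}|O_m|$. Also $M(v_1)\le2^{m+2}$ on $G_m$. By Lemma \ref{hunt},
$$
|\{x\in G_m:|T(v_1)|>\lambda/2\}|\le Ce^{-c\lambda/2^m}|O_m|.
$$
Adding these estimates completes the proof.
\end{proof}

Let $\Gamma_0(f)$ and $\Gamma_1(f)$ be the functions given on each $G_m$ by the first and the second summand in \eqref{gamma}, respectively. For $\lambda>0$ define
$$
\mu_\lambda:=\sum_{m\in\Z}e^{-\lambda/2^m}\chi_{G_m},\qquad W(\lambda):=\int_{-1}^1\mu_\lambda .
$$
The function $W$ is decreasing, and
\begin{equation}\label{OW}
|O_m|\le e^{\lambda/2^m}W(\lambda),\qquad\sum_{m:\,2^m<\lambda}e^{-\lambda/2^m}\le1 .
\end{equation}

\begin{corollary}\label{two}
For every real $h$ with $|h|\le f$ and every $\lambda>0$,
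\begin{align}
|\{|T(h)|>\Gamma_1(f)+C\lambda\}|&\le CW(\lambda),\label{up}\\
|\{\Gamma_1(f)>|T(f\sgn T(\mu_\lambda))|+C\lambda\}|&\le CW(\lambda).\label{low}
\end{align}
\end{corollary}

\begin{proof}
The sets $G_m$ with $2^m\ge\lambda$ have total measure at most $eW(\lambda)$. For $2^m<\lambda$ apply Proposition \ref{level} with $2\lambda/c$ in place of $\lambda$. For \eqref{up} take $\mu=\chi_{G_m}$. For \eqref{low} take $\mu=e^{\lambda/2^m}\mu_\lambda$ and $h=f\sgn T(\chi_{G_m})$. In both cases $|O_m|+\|\mu\|_1\le2e^{\lambda/2^m}W(\lambda)$. So the exceptional set meets $G_m$ in measure at most $Ce^{-\lambda/2^m}W(\lambda)$. Now sum over $m$, using \eqref{OW}.
\end{proof}

\section{The extremal distribution and the extremal set}\label{S4}

Put $\lambda_0:=\|f\|_1/(4C_0)$ and consider the decreasing function
$$
D(\lambda):=\sup\big\{|\{|T(h)|>\lambda\}|:h\text{ real},\ |h|\le f\big\},\quad\lambda>0.
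$$

\begin{lemma}\label{D}
Let $a,\lambda>0$.
\begin{itemize}
\item[(i)] $|\{f>a\}|\le e^{\pi\lambda/a}D(\lambda)$. In particular, $D(\lambda)>0$.
\item[(ii)] $|\{M(f)>C_0\lambda\}|\le CD(\lambda)$. In particular, $D(\lambda_0)\ge c$.
\item[(iii)] $\int_{\{f>\lambda\}}f\le C\lambda D(\lambda)$ if $\lambda\ge\lambda_0$.
\item[(iv)] $W(10\lambda)\le CD(\lambda)$.
\end{itemize}
\end{lemma}

\begin{proof}
For (i) take $h=a\chi_{\{f>a\}}$ and use Lemma \ref{laeng}. Part (ii) follows from (i) and Lemma \ref{pos}. In (iii), the integral over $\{f>2C_0\lambda\}$ is estimated by \eqref{rev} and (ii), and the remainder by (i).

By (ii), in proving (iv) we may assume that $\lambda\ge\lambda_0$. Let $a=2^{m-1}\le\lambda$. Since $O_m\subseteq\{M(f\chi_{\{f>a\}})>a\}$, it follows from \eqref{weak}, (i) and (iii) that
$$
|O_m|\le\frac2a\int_{\{f>a\}}f\le\frac{2\lambda}a\big(e^{\pi\lambda/a}+C\big)D(\lambda)\le Ce^{9\lambda/2^m}D(\lambda).
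$$
If $n$ is the least integer with $2^n\ge\lambda$, then
$$
W(10\lambda)\le|O_n|+\sum_{m<n}e^{-10\lambda/2^m}|O_m|\le CD(\lambda).\qedhere
$$
\end{proof}

\begin{proposition}\label{DG}
For all $\lambda>0$,
$$
D(C\lambda)\le C|\{\Gamma(f)>\lambda\}|,\qquad|\{\Gamma(f)>C\lambda\}|\le CD(\lambda).
$$
\end{proposition}

\begin{proof}
By Lemma \ref{laeng}, the proportion of $G_m$ on which $\Gamma_0(f)>\lambda$ equals $\min\{1,2/(1+e^{\pi(\lambda/2^m-1)})\}$. Hence
\begin{equation}\label{GW}
W(\pi\lambda)\le|\{\Gamma_0(f)>\lambda\}|\le2e^\pi W(\pi\lambda).
\end{equation}
By \eqref{up}, $D(C\lambda)\le|\{\Gamma_1(f)>\lambda\}|+CW(\pi\lambda)$, and the first inequality follows. By \eqref{low} and \eqref{GW}, $|\{\Gamma(f)>C\lambda\}|\le D(\lambda)+CW(\lambda)$. Replace $\lambda$ by $10\lambda$ and apply Lemma \ref{D}(iv) to obtain the second.
\end{proof}

So far the nearly extremal function depends on $\lambda$. To combine different levels we need such functions with small supports. Step 1 of the next proof is the Whitney argument familiar from good-$\lambda$ inequalities, \cite{cf}.

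\begin{lemma}\label{loc}
There is an absolute constant $\gamma\in(0,1)$ such that the following assertions hold for every $\lambda\ge\lambda_0$.
\begin{itemize}
\item[(i)] $D(r\lambda)\le CD(\lambda)/r$ for all $r\ge1$.
\item[(ii)] There is a Borel set $B\subseteq I_0$ with
$$
|B|\le CD(\gamma\lambda),\qquad|\{|T(f\chi_B)|>\gamma\lambda\}|\ge\gamma D(\lambda).
$$
\end{itemize}
\end{lemma}

\begin{proof}
\textit{Step 1.} Fix $\alpha>0$ and a real $h$ with $|h|\le f$. Put
$$
U:=\{|T(h)|>\alpha\}\cup\{M(f)>C_0\alpha\},\qquad\Omega:=\{M(\chi_U)>1/2\}.
$$
The open set $\Omega$ contains almost all of $U$, and $|\Omega|\le CD(\alpha)$ by Lemma \ref{D}(ii).

Suppose that $Z:=I_0\setminus\Omega\ne\emptyset$. Let $\mathcal W$ consist of the maximal open dyadic subintervals $Q$ of $I_0$ with $\dist(Q,Z)\ge|Q|$. They partition $\Omega$ up to a null set and, by maximality, $\dist(Q,Z)<3|Q|$. Thus $|Q|/2\le\dist(x,Z)<5|Q|$ for $x\in2Q$. So $2Q\cap I_0\subseteq\Omega$, and no point lies in more than $8$ of the intervals $2Q$. We claim that, for an absolute constant $C_1\ge1$ and all $Q\in\mathcal W$,
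\begin{equation}\label{whit}
\int_{2Q}f\le C\alpha|Q|,\qquad|T(h\chi_{I_0\setminus2Q})|\le C_1\alpha\ \text{ on }Q.
\end{equation}

The interval $I:=9Q\cap I_0$ meets $Z$, so $|I\setminus U|\ge|I|/2\ge|Q|/2$. In particular $M(f)\le C_0\alpha$ somewhere in $I$, and hence
\begin{equation}\label{avg}
\int_{rQ}f\le C_0\alpha r|Q|,\quad r\ge9.
\end{equation}
This gives the first claim. By \eqref{weak} and \eqref{avg} there is $x_0\in I\setminus U$ with $|T(h\chi_{18Q})(x_0)|\le C\alpha$. So $u:=T(h\chi_{I_0\setminus18Q})$ satisfies $|u(x_0)|\le C\alpha$. Summing \eqref{avg} over dyadic annuli gives $|u'|\le C\alpha/|Q|$ on $9Q$. Thus $|u|\le C\alpha$ on $Q$. Finally, $|T(h\chi_{18Q\setminus2Q})|\le C\alpha$ on $Q$ by \eqref{avg}. This proves \eqref{whit}.

\textit{Step 2.} To prove (i), take $\alpha=\lambda$. We may assume that $r\ge2C_1$. If $\Omega\ne I_0$, then \eqref{whit} and \eqref{weak} give
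$$
|\{|T(h)|>r\lambda\}|\le\sum_{Q\in\mathcal W}|\{|T(h\chi_{2Q})|>r\lambda/2\}|\le C|\Omega|/r.
$$
If $\Omega=I_0$, the bound $C|\Omega|/r$ follows from \eqref{weak}, since $\|h\|_1\le4C_0\lambda$. As $|\Omega|\le CD(\lambda)$, part (i) is proved.

\textit{Step 3.} To prove (ii), choose $h$ with $|\{|T(h)|>\lambda\}|>D(\lambda)/2$ and take $\alpha=\lambda/(2C_1)$. There is a real $g$ with
\begin{equation}\label{g}
|g|\le f\chi_\Omega,\qquad|\{|T(g)|>\lambda/16\}|\ge D(\lambda)/4.
\end{equation}
Indeed, if $\Omega=I_0$ take $g=h$. Otherwise, choose finitely many $Q\in\mathcal W$ which cover a subset $E$ of $\{|T(h)|>\lambda\}$ with $|E|\ge D(\lambda)/2$. Consider the sums $g=\frac18\sum_Q\pm h\chi_{2Q}$ over these intervals. By \eqref{whit}, $|T(h\chi_{2Q})|>\lambda/2$ a.e.\ on $E\cap Q$. So, at a.e.\ point of $E$, at least half of the choices of signs give $|T(g)|>\lambda/16$. Averaging shows that some choice satisfies \eqref{g}.

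The binary expansions of $g^\pm/f$ provide Borel sets $B_j^\pm\subseteq\Omega$ with $g=\sum_{j\ge1}2^{-j}f(\chi_{B_j^+}-\chi_{B_j^-})$. Since $\frac2{80}\sum_{j\ge1}2^{-j/2}<\frac1{16}$, it follows that
$$
D(\lambda)/4\le\sum_{j\ge1}\sum_\pm\big|\{|T(f\chi_{B_j^\pm})|>2^{j/2}\lambda/80\}\big|.
$$
By (i) there is an absolute $j_0$ such that the terms with $j>j_0$ add up to at most $D(\lambda)/8$. So one of the other terms is at least $D(\lambda)/(16j_0)$. The corresponding set $B_j^\pm$ satisfies (ii) with $1/\gamma=\max\{80,16j_0,2C_1\}$.
\end{proof}

We can now prove the main inequalities.

\begin{theorem}\label{main}
There is an absolute constant $C$ with the following property. For each $f\in L^1$ there exists a Borel set $A\subseteq I_0$ such that, for all $|h|\le|f|$ and all $\lambda>0$,
\begin{align}
|\{|T(h)|>C\lambda\}|&\le C|\{\Gamma(f)>\lambda\}|,\label{m1}\\
|\{\Gamma(f)>C\lambda\}|&\le C|\{|T(|f|\chi_A)|>\lambda\}|.\label{m2}
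\end{align}
\end{theorem}

\begin{proof}
We may assume that $0\le f\ne0$. Inequality \eqref{m1} follows from Proposition \ref{DG} by splitting $h$ into its real and imaginary parts.

\textit{Step 1.} Let $p$ be a positive integer with $4^p\gamma\ge1$. It will be fixed in Step 3; until then no constant depends on it. For $k\ge0$ put $\lambda_k:=4^{pk}\lambda_0$ and $t_k:=D(\lambda_k)$. It suffices to find $A$ with
\begin{equation}\label{goal}
|\{|T(f\chi_A)|>c\lambda_k\}|\ge ct_k,\quad k\ge0.
\end{equation}
Indeed, $D$ is decreasing, $D\le2$ and $t_0\ge c$. So \eqref{goal} implies $|\{|T(f\chi_A)|>c\lambda\}|\ge cD(\lambda)$ for all $\lambda>0$, once $p$ is fixed. Proposition \ref{DG} then gives \eqref{m2}.

Let $B_k$ be the set given by Lemma \ref{loc}(ii) for $\lambda_k$, and put $S_k:=\bigcup_{j>k}B_j$. The sets $B_k\setminus S_k$ are pairwise disjoint. By Lemma \ref{loc}(i),
\begin{equation}\label{Sk}
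|S_k|\le C\sum_{j>k}D(\gamma4^{p(j-k)}\lambda_k)\le C4^{-p}t_k .
\end{equation}
Call $k$ \textit{regular} if $\int_{S_k}f\le\eta\lambda_kt_k$. Here the absolute constant $\eta>0$ is chosen, via \eqref{weak}, so that every regular $k$ satisfies
\begin{equation}\label{reg}
|\{|T(f\chi_S)|>\gamma\lambda_k/16\}|\le\gamma t_k/16,\quad S\subseteq S_k .
\end{equation}

\textit{Step 2.} We construct $A$. Put $F_j:=\{2^j<f\le2^{j+1}\}$ for $j\in\Z$. If $k$ is regular, then $|\{|T(f\chi_{B_k\setminus S_k})|>\gamma\lambda_k/2\}|\ge\gamma t_k/2$ by \eqref{reg}. Split $B_k\setminus S_k$ into two Borel sets which have equal measure within each $F_j$. One of them, say $P_k$, satisfies
\begin{equation}\label{Pk}
|\{|T(f\chi_{P_k})|>\gamma\lambda_k/4\}|\ge\gamma t_k/4 .
\end{equation}

Start with $A_{-1}:=I_0$. If $k$ is not regular, put $A_k:=A_{k-1}$. If $k$ is regular, let $A_k$ be one of the two sets $A_{k-1}$ and $A_{k-1}\setminus P_k$, chosen so that
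$$
|\{|T(f\chi_{A_k})|>\gamma\lambda_k/8\}|\ge\gamma t_k/8 .
$$
This is possible by \eqref{Pk}, because $P_k\subseteq A_{k-1}$. Define $A:=\bigcap_kA_k$. Since $A_k\setminus A\subseteq S_k$, it follows from \eqref{reg} that \eqref{goal} holds for all regular $k$.

Moreover, $|A\cap F_j|\ge|F_j|/2$, and so $\int_{A\cap F_j}f\ge\frac14\int_{F_j}f$ for all $j$. Summing over $2^j>s$ shows that $g:=f\chi_A$ satisfies
\begin{equation}\label{tail}
\int_{\{g>s\}}g\ge\frac14\int_{\{f>2s\}}f,\quad s>0.
\end{equation}

\textit{Step 3.} Suppose that $k$ is not regular. By Lemma \ref{D}(iii),
$$
\sum_{i=1}^p2^i\lambda_k|\{f>2^i\lambda_k\}|\le2\int_{\{f>\lambda_k\}}f\le C\lambda_kt_k .
$$
So there is $\beta\in[2\lambda_k,2^p\lambda_k]$ with $\beta|\{g>\beta\}|\le C\lambda_kt_k/p$. Since $\|g\|_1\le2C_0\beta$, we can apply \eqref{rev}. Together with \eqref{tail} and \eqref{Sk}, it gives
$$
C_0\beta|\{M(g)>C_0\beta\}|\ge\frac14\Big(\int_{S_k}f-2C_0\beta|S_k|\Big)\ge\frac14(\eta-C2^{-p})\lambda_kt_k .
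$$
Lemma \ref{pos} now yields
$$
\beta|\{|T(g)|>\beta\}|\ge\Big(\frac{\eta}{16C_0}-C2^{-p}-\frac Cp\Big)\lambda_kt_k .
$$
Fix an absolute $p$ for which the bracket is positive. As $\lambda_k\le\beta\le2^p\lambda_k$, we obtain \eqref{goal} for this $k$ as well.
\end{proof}

\section{The optimal domain for an arbitrary r.i.\ space}\label{S5}

Theorem \ref{main} does not refer to any function space. It therefore identifies all the optimal domains at once.

\begin{theorem}\label{domain}
Let $f\in L^1$ and let $A$ be the set in Theorem \ref{main}. For every r.i.\ space $X$ the following conditions are equivalent.
\begin{itemize}
\item[(a)] $f\in[T,X]$.
\item[(b)] $T(f\chi_B)\in X$ for every Borel set $B\subseteq I_0$.
\item[(c)] $T(|f|\chi_A)\in X$.
\item[(d)] $\Gamma(f)\in X$.
\end{itemize}
If $X$ is quasi-normed, then the quantities
$$
\sup_{|h|\le|f|}\|T(h)\|_X,\qquad\|T(|f|\chi_A)\|_X,\qquad\|\Gamma(f)\|_X
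$$
are equivalent, with constants depending only on the constant in the quasi-triangle inequality of $X$. For normed $X$ the constants are absolute.
\end{theorem}

\begin{proof}
Suppose that $v\in X$ and that, for some positive integer $n$,
$$
|\{|u|>n\lambda\}|\le n|\{|v|>\lambda\}|,\quad\lambda>0.
$$
Put $\tilde u:=\sum_j2^j\chi_{\{2^j<|u|\le2^{j+1}\}}$, so that $\tilde u\le|u|\le2\tilde u$. Cutting each level set into $n$ parts of equal measure gives $\tilde u=u_1+\dots+u_n$ with $u_i^*\le nv^*$. Hence $u\in X$. In the quasi-normed case, $\|u\|_X$ is at most $\|v\|_X$ times a constant depending only on $n$ and the quasi-triangle constant.

By this observation, \eqref{m2} and \eqref{m1} give (c)$\Rightarrow$(d)$\Rightarrow$(a), as well as the equivalence of the three quantities. Clearly (a) implies (b) and (c).

Assume (b). As $T$ has a real kernel, each of the four non-negative functions $(\operatorname{Re}f)^\pm$, $(\operatorname{Im}f)^\pm$ satisfies (b). So each satisfies (c), with its own set $A$, and hence (a). Every $h$ with $|h|\le|f|$ is a sum of four functions dominated by these. Thus $f\in[T,X]$.
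\end{proof}

\begin{remark}\label{old}
Since $M(f)\le2\Gamma(f)$, every $f\in[T,X]$ satisfies $M(f)\in X$, and so $[T,X]\subseteq X$. If $T(X)\subseteq X$, this gives $[T,X]=X$, as in \cite{ampa}, \cite{mh}. For $X=L^1$, the condition $M(f)\in L^1$ means that $f\in\logl$, \cite{stein}. Together with Zygmund's inclusion $T(\logl)\subseteq L^1$, this recovers $[T,L^1]=\logl$.
\end{remark}

In these cases the size of $M(f)$ decides whether $f\in[T,X]$. We now show that in general no such criterion exists. The following lemma is proved in Section \ref{S6}.

\begin{lemma}\label{block}
For arbitrarily large numbers $\ell$ there exist $t\in(0,1)$, a function $0\le g\le\ell^{1/2}\chi_{[0,1]}$ and a smooth diffeomorphism $\psi$ of $\R$ with the following properties.
\begin{itemize}
\item[(i)] The map $\psi$ is the identity off $(0,1)$ and $|\psi'-1|\le C\ell^{-1/4}$. The function $\tilde g:=g\circ\psi^{-1}$ is equimeasurable with $g$.
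\item[(ii)] $\int_E|T(\tilde g)|\ge\frac14\ell^{3/4}t$ for some $E\subseteq[0,1]$ with $|E|=t$.
\item[(iii)] $\int_E|T(h)|\le C\ell^{1/2}t$ for all $|h|\le g$ and all $E\subseteq\R$ with $|E|=t$.
\end{itemize}
\end{lemma}

\begin{theorem}\label{counter}
There exist an r.i.\ B.f.s.\ $X$, a function $0\le f\in[T,X]$ and a $C^1$ diffeomorphism $\varphi$ of $[-1,1]$ such that $(f\circ\varphi)^*=f^*$ but $T(f\circ\varphi)\notin X$.
\end{theorem}

\begin{proof}
Apply Lemma \ref{block} along a sequence $1\le\ell_i\to\infty$, $i\ge1$, and denote the resulting objects by $\tau_i$, $g_i$, $\tilde g_i$, $\psi_i$. For $0<r_i<2^{-i-1}$ put
$$
f_i(x):=r_i^{-1/4}g_i\Big(\frac{x-2^{-i}}{r_i}\Big),\qquad t_i:=r_i\tau_i,\qquad\Lambda_i:=r_i^{-1/4}\ell_i^{1/2}\ge1,
$$
and define $\tilde f_i$ in the same way from $\tilde g_i$. Both functions vanish off $J_i:=[2^{-i},2^{-i}+r_i]$, and $\|f_i\|_2\le r_i^{1/4}\ell_i^{1/2}$. With $t_0:=1$, choose the $r_i$ successively so small that
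\begin{equation}\label{choice}
t_i<t_{i-1},\qquad\|f_i\|_2\le2^{-i}t_{i-1}^{1/2},\qquad\log\Big(\frac{2e}{t_i}\Big)\sum_{j<i}\|f_j\|_\infty\le\Lambda_i .
\end{equation}
Then $f:=\sum f_i$ and $\tilde f:=\sum\tilde f_i$ are equimeasurable functions in $L^2$.

Let $\varphi$ be the rescaled copy of $\psi_i^{-1}$ on each $J_i$, and the identity elsewhere. It is smooth off $0$ and $\varphi'(x)\to1$ as $x\to0$. So $\varphi$ is a $C^1$ diffeomorphism, and $\tilde f=f\circ\varphi$. Let $X$ be the r.i.\ B.f.s.\ with norm
$$
\|u\|_X:=\sup_{i\ge1}u^{**}(t_i)/\Lambda_i .
$$

If $|h|\le\sum_{j\ne i}(f_j+\tilde f_j)$, then $(T(h))^{**}(t_i)\le C\Lambda_i$ by \eqref{choice}. Indeed, for the part of $h$ on $\bigcup_{j<i}J_j$ use the bound $(T(u))^{**}(t)\le C\|u\|_\infty\log(2e/t)$, which follows from \eqref{exp}. For the remaining part use $(T(u))^{**}(t)\le t^{-1/2}\|u\|_2$.

Since $T$ commutes with translations and dilations of $\R$, Lemma \ref{block}(iii) now gives $(T(h))^{**}(t_i)\le C\Lambda_i$ for all $|h|\le f$ and all $i$. So $f\in[T,X]$. On the other hand, Lemma \ref{block}(ii) gives $(T(\tilde f))^{**}(t_i)\ge(\frac14\ell_i^{1/4}-C)\Lambda_i$. So $T(\tilde f)\notin X$.
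\end{proof}

\begin{remark}
Composition with a bi-Lipschitz homeomorphism $\varphi$ of $I_0$ preserves every r.i.\ space, and $M(u\circ\varphi)$ is pointwise comparable to $M(u)\circ\varphi$. Hence none of the following distinguishes the functions $f$ and $f\circ\varphi$ of Theorem \ref{counter}: a condition on $f^*$; the condition $M(f)\in X$; the condition that $fM(u)\in L^1$ for all $u$ in the associate space $X'$. So no combination of them describes $[T,X]$. By \eqref{GW}, the same holds for the condition $\Gamma_0(f)\in X$. The second summand in \eqref{gamma} therefore cannot be omitted.
\end{remark}

\section{Appendix}\label{S6}

\begin{proof}[Proof of Lemma \ref{block}]
Let $K=\bigcap_{n\ge0}K_n\subseteq[0,1]$ be the ternary Cantor set. Here $K_n$ is the union of a family $\cQ_n$ of $2^n$ closed intervals of length $3^{-n}$. Let $\omega$ be the Cantor measure, so that $\omega(Q)=2^{-n}$ for $Q\in\cQ_n$. Summing over triadic annuli gives
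\begin{equation}\label{cant}
\int_{|y-x|\ge3^{-n}}\frac{d\omega(y)}{|y-x|}\le C(3/2)^n,\quad x\in\R,\ n\ge0.
\end{equation}

\textit{Step 1.} Following \cite{lsu}, we locate the zeros of $u(x):=\int(y-x)^{-1}d\omega(y)$. Let $(a,b)$ be the middle third of $Q\in\cQ_n$. Then
\begin{equation}\label{der}
u'\ge\omega(Q)/|Q|^2\quad\text{on }(a,b).
\end{equation}
Take $x=a+3^{-n-j}$ with $j\ge2$. The part of $K$ to the left of $x$ contributes at most $-\frac12(3/2)^{n+j}$ to $u(x)$. By \eqref{cant}, the part to the right contributes at most $C(3/2)^n$. So $u(x)<0$ for a suitable absolute $j$, and likewise $u(b-3^{-n-j})>0$. Hence, with $\kappa:=3^{-j}$, there is $z_Q$ such that
$$
u(z_Q)=0,\qquad(z_Q-\kappa|Q|,z_Q+\kappa|Q|)\subseteq(a,b).
$$

\textit{Step 2.} For a large integer $N$ put
$$
a_n:=\frac1{N+1-n}\quad(0\le n\le N),\qquad\ell:=\sum_{n<N}a_n,\qquad t:=(2/3)^N .
$$
Since $\ell\to\infty$ with $N$, we may assume that $\ell^{-1/4}\le\kappa/8$. Let $I_Q$ be the interval with centre $z_Q$ and length $\ell^{-1/2}|Q|$. Fix a smooth function $\rho$, supported in $(-\kappa,\kappa)$ and equal to $1$ on $[-\kappa/2,\kappa/2]$. Define
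\begin{align*}
g&:=\ell^{1/2}\sum_{n<N}a_n\sum_{Q\in\cQ_n}\chi_{I_Q},\\
\psi(x)&:=x+\ell^{-1/4}\sum_{n<N}\sum_{Q\in\cQ_n}|Q|\,\rho\Big(\frac{x-z_Q}{|Q|}\Big).
\end{align*}
The summands have disjoint supports, and $\psi$ translates $I_Q$ onto $\tilde I_Q:=I_Q+\ell^{-1/4}|Q|$. So, for large $N$, the map $\psi$ is a diffeomorphism and (i) holds.

Both $I_Q$ and $\tilde I_Q$ lie within distance $\kappa|Q|/4$ of $z_Q$. Put
$$
Y_j:=\{x\in\R:\dist(x,K_{j+1})\le\kappa3^{-j}/2\}.
$$
If $x\in Y_j$, $Q\in\cQ_j$ and $y\in I_Q\cup\tilde I_Q$, then $|x-z_Q|\ge\kappa|Q|/2$ and $|x-y|\ge|x-z_Q|/2$. The points $z_Q$, $Q\in\cQ_j$, are $3^{-j}$-separated. Hence
\begin{equation}\label{sq}
\sum_{Q\in\cQ_j}\frac{|Q|^2}{(x-z_Q)^2}\le C,\quad x\in Y_j .
\end{equation}
Given $h$ with $|h|\le g$ or $|h|\le\tilde g$, let $h_j$ be its restriction to the middle thirds of the intervals in $\cQ_j$; put $h_j:=0$ for $j<0$. Each such middle third carries mass at most $a_j|Q|\le|Q|$ if $j<N$, and none otherwise. So \eqref{sq} gives
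\begin{equation}\label{lip}
|(T(h_j))'|\le C3^j\quad\text{on }Y_j .
\end{equation}

\textit{Step 3.} We prove (ii). By \eqref{der}, $u\ge\frac12\ell^{-1/4}\omega(Q)/|Q|$ on $\tilde I_Q$. Thus
$$
-\pi\int T(\tilde g)\,d\omega=\int\tilde gu .
$$
More precisely, since $\tilde I_Q$ is centred at distance $\ell^{-1/4}|Q|$ to the right of $z_Q$, \eqref{der} shows that the mean of $u$ over $\tilde I_Q$ is at least $\ell^{-1/4}\omega(Q)/|Q|$. Therefore
$$
\int|T(\tilde g)|\,d\omega\ge\frac1\pi\ell^{-1/4}\sum_{n<N}a_n=\frac1\pi\ell^{3/4}.
$$
Since $K_N\subseteq Y_j$ for $j<N$, \eqref{lip} shows that $T(\tilde g)$ oscillates by at most $C$ on each interval of $\cQ_N$. So the mean of $|T(\tilde g)|$ over $K_N$ is at least $\ell^{3/4}/\pi-C$. As $|K_N|=t$, part (ii) holds with $E=K_N$ for large $N$.

\textit{Step 4.} In proving (iii) we may take $h$ real. Put
$$
V_n:=\{x\in\R:3^{-n-1}<\dist(x,K)\le3^{-n}\},\quad0\le n<N,
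$$
and $V_N:=\{x\in\R:\dist(x,K)\le3^{-N}\}$. Outside these sets $|T(h)|\le\|g\|_1\le3$. We claim that, for $0\le n\le N$ and $\lambda\ge C\ell^{1/2}$,
\begin{equation}\label{Vn}
|\{x\in V_n:|T(h)|>\lambda\}|\le C(2/3)^n\exp\Big(-\frac{c\lambda}{a_n\ell^{1/2}}\Big).
\end{equation}
Since $(2/3)^n\le te^{1/a_n}$ and the numbers $1/a_n$ are distinct positive integers, summing \eqref{Vn} gives
$$
|\{x\in\R:|T(h)|>\lambda\}|\le Ct\exp(-c\lambda\ell^{-1/2}),\quad\lambda\ge C\ell^{1/2}.
$$
Integration in $\lambda$ then yields (iii).

To prove \eqref{Vn}, fix an absolute integer $q$ with $3^{-q}\le\kappa/4$. Split $h=\sum h_j$ according to the ranges $j>n$, $n-q\le j\le n$ and $j<n-q$.

Let $n<j<N$ and $x\in V_n$. Then $\dist(x,Q)>|Q|$ for all $Q\in\cQ_j$. By \eqref{cant},
$$
|T(h_j)(x)|\le\sum_{Q\in\cQ_j}\frac{|Q|}{\dist(x,Q)}\le2(2/3)^j\int\frac{d\omega(y)}{|y-x|}\le C(2/3)^{j-n}.
$$
So the first range contributes at most $C$ on $V_n$.

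The sum over the second range is bounded by $a_n\ell^{1/2}$ and is supported in a set of measure at most $C(2/3)^n$. By \eqref{exp}, its transform satisfies the bound in \eqref{Vn}.

For the third range, let $\mathcal F:=\bigcup_{0\le j<n-q}\cQ_j$ and $b_Q:=\int_{I_Q}h$, and put
$$
H:=\sum_{j<n-q}T(h_j),\qquad R(x):=\sum_{Q\in\mathcal F}\frac{b_Q}{z_Q-x}.
$$
Replacing each $h\chi_{I_Q}$ by the mass $b_Q$ at $z_Q$ and using \eqref{sq}, we obtain
\begin{equation}\label{HR}
|\pi H-R|\le C\ell^{-1/2}\sum_{j<N}a_j=C\ell^{1/2}\quad\text{on }K.
\end{equation}
For $\xi\in\R$, partial fractions express the product below as $1$ plus a linear combination of the functions $(z_Q-x)^{-1}$. Since $u(z_Q)=0$,
$$
\int\prod_{Q\in\mathcal F}\Big(1+\frac{\xi b_Q}{z_Q-x}\Big)\,d\omega(x)=1 .
$$
Take $\xi=\pm\kappa/(2a_n)$. On $K$ each factor has the form $1+y_Q$ with $|y_Q|\le1/2$, and so is at least $\exp(y_Q-y_Q^2)$. By \eqref{sq},
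$$
\sum_{Q\in\mathcal F}y_Q^2\le C\xi^2\sum_{j<n}a_j^2\le C\xi^2a_n\le C/a_n .
$$
Hence $\int e^{\xi R}\,d\omega\le e^{C/a_n}$, which implies
\begin{equation}\label{omega}
\omega(\{x\in K:|R|>\lambda\})\le2e^{-c\lambda/a_n},\quad\lambda\ge C.
\end{equation}

The intervals $3Q$, $Q\in\cQ_n$, cover $V_n$ and lie in $Y_j$ for all $0\le j<n-q$. By \eqref{lip}, $H$ oscillates by at most $C$ on each of them. Suppose that $|H|>\lambda\ge C\ell^{1/2}$ somewhere in $3Q$, with $C$ large enough. Then $|R|>\lambda$ throughout $Q\cap K$, by \eqref{HR}. As $|3Q|=3(2/3)^n\omega(Q)$, it follows from \eqref{omega} that
$$
|\{x\in V_n:|H|>\lambda\}|\le6(2/3)^ne^{-c\lambda/a_n}.
$$
Combining the three ranges, each at level $\lambda/3$, proves \eqref{Vn}.
\end{proof}

\end{document}
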